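\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\la}{\lambda}
\newcommand{\rb}{\bar{\rho}}

\title{A Simpler Proof of the Modularity of QM-Surfaces with Good Reduction at $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dieulefait showed that quaternionic abelian surfaces of $\GL_2$-type over $\Q$
are modular if they have good reduction at $3$. We give a simpler proof. The main
point is that the residual representations above $3$ are always absolutely
irreducible, so the residually reducible case never occurs. The proof needs no
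$p$-adic Hodge theory beyond what is inside the two lifting theorems it quotes,
and it does not depend on whether $3$ ramifies in the quaternion algebra.
\end{abstract}

\section{Statement of the theorem}

Following [Die], we call an abelian surface $A/\Q$ a \emph{premodular QM-surface}
if $E=\End^0_\Q(A)$ is a quadratic field $\Q(\sqrt d)$ and
$B=\End^0_{\overline{\Q}}(A)$ is an indefinite quaternion algebra over $\Q$. As
there, $B$ is understood to be a division algebra; the case $B=M_2(\Q)$ is covered
in section 4. We say that $A$ is \emph{modular} if it is a quotient over $\Q$ of
some $J_1(N)$. The subject of this note is the main result of [Die]:

\begin{teo}\label{main}
Let $A/\Q$ be a premodular QM-surface. If $3$ is a prime of good reduction for
$A$, then $A$ is modular.
\end{teo}

Remarks: When $3$ ramifies in $B$, Dieulefait appeals to a theorem of Hasegawa,
Hashimoto and Momose [HHM]. Otherwise he follows the plan of Wiles [W] and of
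Ellenberg and Skinner [ES]. He applies the theorem of Langlands and Tunnell and one
of the three lifting theorems [D], [SW1], [SW2], and checks their local hypotheses
with results of Raynaud, Fontaine--Laffaille and Breuil. We keep this plan and
remove three of its parts.

\begin{itemize}
\item The residually reducible case is empty (Lemma \ref{irr}), as one sees from
the trace of a single element of inertia. So the theorem of [SW1] is not needed.
\item Ordinarity follows by reducing one torsion point modulo $3$ (Lemma
\ref{ord}). This replaces fundamental characters and the classification of
crystalline representations.
\item The discriminant of $B$ plays no role, so [HHM] is not needed.
\end{itemize}

The deep results that remain are Langlands--Tunnell, [D] and [SW2], the last of
which builds on the methods of [SW1]. All three are used in [Die], and we use no
later or stronger modularity theorem.

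Today Theorem \ref{main} also follows, by Ribet [R2], from Serre's conjecture,
proved by Khare and Wintenberger [KW]. That route is much longer. Even in the
simplified form of Dieulefait and Pacetti [DP], it uses Langlands--Tunnell, [SW1],
the lifting theorems of Kisin and Pan, and the existence of lifts and of compatible
systems.

We know of no earlier statement of Lemma \ref{irr}. The closest arguments are those
of Rotger [Ro, \S3], who, following Jordan, combines finiteness of inertia with
class field theory to study isogeny characters at primes ramified in $B$, and those
of Laga, Schembri, Shnidman and Voight [LSSV], who use the primes of bad reduction
to bound rational torsion.

\section{The proof}

Write $G=\Gal(\overline{\Q}/\Q)$, $I_q$ for an inertia group at $q$, and $c$ for a
complex conjugation. Let $\chi$ be the $3$-adic cyclotomic character and $\omega$
its reduction. The kernel of $\omega$ is $G_M$, where $M=\Q(\sqrt{-3})$.

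After an isogeny, the ring of integers $\cO$ of $E$ acts on $A$. The rational Tate
module $V=V_3(A)$ is free of rank $2$ over $E\otimes\Q_3$, and we write $\Tr$ for
the $\Q_3$-linear trace on $V$. Fix a prime $\la\mid 3$ of $\cO$. Let $\rho$ be the
representation of $G$ on the component $V_\la$ of $V$, and let
$\rb:G\to\GL_2(\overline{\F}_3)$ be its reduction, given by $A[\la]$. By Faltings'
isogeny theorem, it is enough to prove that $\rho$ is modular, that is, attached to
a newform (see [R2, \S4]).

We use the following standard facts, whose proofs do not involve modularity.

\begin{itemize}
\item[(a)] The field $E$ is real, and the smallest field $K$ over which all of $B$
is defined is imaginary quadratic [Ro, Lemma 2.3]. We write $\varphi$ for the
quadratic character of $K$.
\item[(b)] The representation $\rho$ is absolutely irreducible and $\det\rho=\chi$
[R2, \S3].
\item[(c)] The surface $A$ has potentially good reduction everywhere [R1, Theorem
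3]. Hence, for $q\ne3$, the group $I_q$ acts on $V$ through a finite group of
automorphisms of the reduced surface over $\overline{\F}_q$ [ST, \S2]. Since
endomorphisms of that surface have rational traces, $\Tr(e\sigma)\in\Q$ for all
$e\in E$ and $\sigma\in I_q$.
\end{itemize}

Next we state the three modularity theorems. Let $r$ be a continuous, odd,
irreducible two-dimensional representation of $G$ over a finite extension of
$\Q_3$. Assume that $r$ is unramified almost everywhere and that $\chi^{-1}\det r$
has finite order and is unramified at $3$. Let $\bar r$ be its reduction, taken
over $\overline{\F}_3$. Call $r$ \emph{ordinary} if
$$r|_{I_3}\cong\begin{pmatrix}\chi&*\\0&1\end{pmatrix}.$$
Since $\omega$ is ramified at $3$, an ordinary $r$ is automatically distinguished
at $3$ in the sense of Skinner and Wiles.

\begin{itemize}
\item[(LT)] If $\bar r$ is irreducible and has solvable image, then $\bar r$ is
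modular (Hecke, Langlands [L], Tunnell [T]; see [DP, Theorem 1.3]).
\item[(D)] If $\bar r$ is modular, $\bar r|_{G_M}$ is irreducible, and $r$ comes
locally at $3$ from a $3$-divisible group over $\Z_3$, then $r$ is modular
([D, \S5], extending [W] and [TW]).
\item[(SW)] If $\bar r$ is irreducible and modular and $r$ is ordinary, then $r$ is
modular [SW2, \S5].
\end{itemize}

We begin with the inner twist relation of Momose and Ribet (cf.\ [R2, \S5]), which
can be checked directly. Choose $j\in B^\times$ with $j\sqrt d=-\sqrt d\,j$. Then
$B=E\oplus Ej$, and the group $\Gal(K/\Q)$ acts $E$-linearly and non-trivially on
the line $Ej$. So $gj=\varphi(g)jg$ on $V$ for every $g\in G$. Write the
$(E\otimes\Q_3)$-linear trace of $g$ as $a(g)+b(g)\sqrt d$ with $a(g),b(g)\in\Q_3$,
so that
$$\Tr(g)=2a(g),\qquad \Tr(\sqrt d\,g)=2d\,b(g).$$
Conjugation by $j$ multiplies $g$ by $\varphi(g)$ and $\sqrt d\,g$ by
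$-\varphi(g)$, and it preserves $\Tr$. Therefore
\begin{equation}\tag{2.1}
\tr\rho(g)=\begin{cases}a(g)&\text{if }\varphi(g)=1,\\
b(g)\sqrt d&\text{if }\varphi(g)=-1.\end{cases}
\end{equation}
The second line gives irreducibility, and the first gives residual modularity.

\begin{lem}\label{irr}
The representation $\rb$ is irreducible over $\overline{\F}_3$.
\end{lem}

\begin{proof}
By Kronecker--Weber, $G^{\rm ab}=\prod_q\Z_q^\times$. Here $I_q$ maps onto the
factor $\Z_q^\times$, and $c$ maps to $(-1,-1,\dots)$. As $\varphi(c)=-1$, there
are a prime $q$ and an element $\sigma\in I_q$, with image $-1\in\Z_q^\times$, such
that $\varphi(\sigma)=-1$. This $\sigma$ anticommutes with $j$, so it acts
non-trivially on every Tate module of $A$. Thus $q$ is a prime of bad reduction.
In particular $q\ne3$, and $\det\rho(\sigma)=1$.

Put $t=\tr\rho(\sigma)$. By (c), $t=\zeta+\zeta^{-1}$ for a root of unity $\zeta$.
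By (2.1) and (c), $t=b\sqrt d$ with $b\in\Q$. So $t^2=b^2d$ is an integer between
$0$ and $4$. Since $d$ is not a square,
$$t^2\in\{0,2,3\}.$$
Suppose that $\rb$ is reducible. As $\sigma$ has order $2$ in $G^{\rm ab}$, the two
diagonal characters of $\rb$ take values $\pm1$ at $\sigma$, and the product of
these values is $1$. Hence $t\equiv\pm2\pmod\la$ and $t^2\equiv1\pmod 3$, a
contradiction.
\end{proof}

\begin{lem}\label{res}
The representation $\rb$ is modular.
\end{lem}

\begin{proof}
The restriction of $\rb$ to the normal subgroup $G_K$ is semisimple, by Lemma
\ref{irr}. By (2.1) and (b), its characteristic polynomials have coefficients in
$\F_3$. It is therefore conjugate to a representation into the solvable group
$\GL_2(\F_3)$ [DS, Lemme 6.13]. So $\rb(G)$ is solvable, and (LT) applies.
\end{proof}

The last lemma rests on the classical argument of Lutz and Nagell (cf.\ [K,
Appendix]).

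\begin{lem}\label{ord}
If $I_3$ fixes a non-zero point $P\in A[\la]$, then $\rho$ is ordinary.
\end{lem}

\begin{proof}
Let $\tilde A$ be the reduction of $A$ at $3$. We first show that $P$ has non-zero
image in $\tilde A$. Otherwise $P$ is a point $x\neq0$ of the formal group of $A$
over an unramified extension of $\Z_3$. Let $m\ge1$ be the least valuation of a
coordinate of $x$. Write the group law as $x+y+\beta(x,y)+\cdots$ with $\beta$
bilinear. Then
$$[3](x)=3x+3\beta(x,x)+(\text{terms of degree}\ge3)\equiv3x\not\equiv0
\pmod{3^{m+2}},$$
which contradicts $3P=0$.

It follows that the homomorphism
$$V_\la\twoheadrightarrow A[\la^\infty]\longrightarrow\tilde A(\overline{\F}_3)$$
is not zero. It kills the $E_\la$-subspace $\sum_{\tau\in I_3}(\tau-1)V_\la$, which
is therefore proper. So $\rho|_{I_3}$ has a trivial quotient of dimension one, and
the other diagonal character is $\det\rho|_{I_3}=\chi$.
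\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{irr} and \ref{res}, $\rb$ is irreducible and modular. There are two
cases.

1) \emph{$\rb|_{G_M}$ is irreducible.} Since $A$ has good reduction at $3$, (D)
shows that $\rho$ is modular.

2) \emph{$\rb|_{G_M}$ is reducible.} Then $\rb$ is induced from a character of
$G_M$. So its image has order prime to $3$, and its trace vanishes outside $G_M$.
In particular $\rb$ is tame at $3$, and $\rb(I_3)$ is generated by one element
$\rb(\tau)$ with $\tau\in I_3$. As $\omega$ is ramified at $3$, we have
$\det\rb(\tau)=\omega(\tau)=-1$. Hence $\tau\notin G_M$, and $\rb(\tau)$ has
characteristic polynomial $X^2-1$. Thus $I_3$ fixes a non-zero point of $A[\la]$.
By Lemma \ref{ord}, $\rho$ is ordinary, and (SW) shows that it is modular.
\end{proof}

Remark: Some formulations of (SW) require $\rb$ to come from an \emph{ordinary}
eigenform. In case 2, the device of [W, Chapter 5] supplies one. Induce the
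Teichm\"uller lift of the character of $G_M$. By Hecke, this gives a newform of
weight one. Its $U_3$-eigenvalue is a root of unity, because $I_3$ fixes exactly a
line. Multiply it by the theta series of $m^2+mn+n^2$, which is congruent to $1$
modulo $3$. Then [DS, Lemme 6.11] gives an eigenform of weight two with residual
representation $\rb$ and unit $U_3$-eigenvalue.

We also note that [KW] quote [SW2] together with an unpublished correction by
Skinner on the residually dihedral case. We use the theorem as published, and in
the same case as [Die] does.

\section{An example}

Let $A$ be the Jacobian of Brumer's curve
$$C:\ y^2=x^6+47x^5+365x^4+865x^3+400x^2+38x-4,$$
which is the example treated in [Die]. It is a premodular QM-surface with good
reduction at $3$, with $d=5$ and $K=\Q(\sqrt{-10})$ (see [HHM], [Die]). The
discriminant of $K$ is $(-8)\cdot5$, so the prime in the proof of Lemma \ref{irr}
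is $q=2$.

For this surface case 2 is also easy to exclude. In that case a Frobenius element
at $3$, chosen outside $G_M$, would have eigenvalues $\pm1$ on $A[\la]$. It would
then act by a sign on the line fixed by $I_3$, so $\tilde A(\F_9)$ would contain a
point of order $3$. But $\#C(\F_3)=4$ and $\#C(\F_9)=12$. The Frobenius polynomial
of $\tilde A$ is therefore $X^4+X^2+9$, and $\#\tilde A(\F_9)=121$. So (LT) and (D)
alone prove that $A$ is modular.

\section{Generalization}

The next statement contains the case $B=M_2(\Q)$ of Theorem \ref{main}, as well as
the higher-dimensional result [Die, Theorem 4.1]. In this generality $\rb$ can be
reducible, so we also quote the main theorem of [SW1]. For $r$ as in section 2, it
says:

\begin{itemize}
\item[(SW$'$)] If $r$ is ordinary and the trivial character is a constituent of
$\bar r$, then $r$ is modular.
\end{itemize}

\begin{teo}
Let $A/\Q$ be an abelian variety of dimension $n$ with good reduction at $3$.
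Suppose that $E=\End^0_\Q(A)$ is a field of degree $n$, and that
$R=\End^0_{\overline{\Q}}(A)$ is a central simple $\Q$-algebra of dimension $n^2$.
Then $A$ is modular.
\end{teo}

\begin{proof}
Define $V$, $\la$, $\rho$ and $\rb$ as before. By [R2, \S3], $\rho$ is odd and
absolutely irreducible, and $\chi^{-1}\det\rho$ has finite order and is unramified
at $3$. Lemma \ref{ord} holds with the same proof.

The field $E$ is its own centralizer in $R$. By Skolem--Noether, each $g\in G$ thus
acts on $R$ as conjugation by some $e_g\in E^\times$. Let $H$ be the kernel of the
resulting homomorphism $G\to E^\times/\Q^\times$, so that $G/H$ is finite and
abelian. The operator $e_g^{-1}g$ on $V$ commutes with $R$. Hence the linear form
$x\mapsto\Tr(xe_g^{-1}g)$ on $R$ vanishes on commutators, and so equals $b(g)$
times the reduced trace, for some $b(g)\in\Q_3$. On $E$ the reduced trace is
$\Tr_{E/\Q}$. Letting $x$ run through $E$, we get
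\begin{equation}\tag{4.1}
\tr\rho(g)=b(g)\,e_g .
\end{equation}
In particular the traces of $\rho|_H$, and hence its determinants, lie in $\Q_3$.
If $\rb$ is irreducible, Lemma \ref{res} follows with $H$ in place of $G_K$, and we
conclude exactly as in section 2.

Suppose that $\rb$ is reducible. A stable line is an eigenline of $c$, so it comes
from a stable $\cO/\la$-line $L\subset A[\la]$. By Kronecker--Weber, the characters
of $G$ on $L$ and on $A[\la]/L$ restrict to powers of $\omega$ on $I_3$. Their
product there is $\omega$, so one of them, say $\eta$, is unramified at $3$.
Replacing $A$ by $A/L$ if necessary, we may assume that $\eta$ occurs on a line of
$A[\la]$. Then $\rho$ is ordinary by Lemma \ref{ord}. Now (SW$'$) applies to the
twist of $\rho$ by the Teichm\"uller lift of $\eta^{-1}$, so $\rho$ is modular.
\end{proof}

Final Remark: In the situation of [Die, Theorem 4.1], (SW$'$) is again
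unnecessary. There $E$ is totally real, so $\det\rho=\chi$, and $R=M_{n/2}(B)$ with
$B$ a division algebra. A non-zero $R$-module then has dimension at least $2n$ over
$\Q$. So $R$ cannot act on the character group of a non-zero torus of dimension at
most $n$, and $A$ has potentially good reduction everywhere. Nor can $R$ act on the
$c$-invariants of $H_1(A(\mathbb{C}),\Q)$, so $c\notin H$. We can therefore choose
$\sigma\in I_q$ outside $H$ with image $-1\in\Z_q^\times$, and again $q\neq3$. Then
$e_\sigma\notin\Q$, $e_\sigma^2\in\Q$ and $b(\sigma)\in\Q$. The proof of Lemma
\ref{irr} now applies, with (4.1) in place of (2.1).

\section{Bibliography}

\begin{itemize}
\item[{[D]}] Diamond, F. ``On deformation rings and Hecke rings'', Ann. of Math.
144 (1996)

\item[{[Die]}] Dieulefait, L. ``Modularity of abelian surfaces with quaternionic
multiplication'', arXiv:math/0304431 (2003)

\item[{[DP]}] Dieulefait, L. and Pacetti, A. ``A simplified proof of Serre's
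conjecture'', RACSAM 117 (2023); arXiv:2108.07577

\item[{[DS]}] Deligne, P. and Serre, J.-P. ``Formes modulaires de poids 1'', Ann.
Sci. \'Ec. Norm. Sup. (4) 7 (1974)

\item[{[ES]}] Ellenberg, J. and Skinner, C. ``On the modularity of $\Q$-curves'',
Duke Math. J. 109 (2001)

\item[{[HHM]}] Hasegawa, Y., Hashimoto, K. and Momose, F. ``Modularity conjecture
for $\Q$-curves and QM-curves'', Int. J. Math. 10 (1999)

\item[{[K]}] Katz, N. ``Galois properties of torsion points on abelian varieties'',
Invent. Math. 62 (1981)

\item[{[KW]}] Khare, C. and Wintenberger, J.-P. ``Serre's modularity conjecture
(I), (II)'', Invent. Math. 178 (2009)

\item[{[L]}] Langlands, R. ``Base change for $\GL(2)$'', Ann. of Math. Studies 96
(1980)

\item[{[LSSV]}] Laga, J., Schembri, C., Shnidman, A. and Voight, J. ``Rational
torsion points on abelian surfaces with quaternionic multiplication'',
arXiv:2308.15193

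\item[{[R1]}] Ribet, K. ``Endomorphism algebras of abelian varieties attached to
newforms of weight 2'', Progr. Math. 12 (1981)

\item[{[R2]}] Ribet, K. ``Abelian varieties over $\Q$ and modular forms'', KAIST
workshop (1992); reprinted in Progr. Math. 224 (2004)

\item[{[Ro]}] Rotger, V. ``Which quaternion algebras act on a modular abelian
variety?'', Math. Res. Lett. 15 (2008); arXiv:math/0612731

\item[{[ST]}] Serre, J.-P. and Tate, J. ``Good reduction of abelian varieties'',
Ann. of Math. 88 (1968)

\item[{[SW1]}] Skinner, C. and Wiles, A. ``Residually reducible representations and
modular forms'', Publ. Math. IH\'ES 89 (1999)

\item[{[SW2]}] Skinner, C. and Wiles, A. ``Nearly ordinary deformations of
irreducible residual representations'', Ann. Fac. Sci. Toulouse Math. (6) 10 (2001)

\item[{[T]}] Tunnell, J. ``Artin's conjecture for representations of octahedral
type'', Bull. Amer. Math. Soc. 5 (1981)

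\item[{[TW]}] Taylor, R. and Wiles, A. ``Ring-theoretic properties of certain Hecke
algebras'', Ann. of Math. 141 (1995)

\item[{[W]}] Wiles, A. ``Modular elliptic curves and Fermat's Last Theorem'', Ann.
of Math. 141 (1995)
\end{itemize}

\end{document}
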